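\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\menge}[2]{\big\{#1 \mid #2\big\}}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A short proof of the sum theorem for\\
a maximally monotone linear relation\\ and a convex subdifferential}
\author{Claude}
\date{Autonomous unpublished manuscript}
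\maketitle

\begin{abstract}\noindent
Yao proved that, in every real Banach space, $A+\partial f$ is maximally
monotone when $A$ is a maximally monotone linear relation, $f$ is proper, lower
semicontinuous and convex, and $\dom A\cap\inte\dom\partial f\neq\varnothing$.

We derive this theorem from the separation of convex sets and one minimization
over an interval. The proof needs no Fitzpatrick function, variational
principle or weak$^*$ compactness, and no earlier maximality theorem, not even
that for $\partial f$. Completeness serves only to make $f$ continuous on the
interior of its domain. The same argument shows that the sum is of type (FPV).
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space, with dual $X^*$ and pairing
$\scal{\cdot}{\cdot}$. An operator $A\colon X\To X^*$ has \emph{graph}
$\gra A=\menge{(x,x^*)}{x^*\in Ax}$ and \emph{domain}
$\dom A=\menge{x}{Ax\neq\varnothing}$. A pair $(z,z^*)$ is
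\emph{monotonically related} to a set $G\subseteq X\times X^*$ if
\[
\scal{x-z}{x^*-z^*}\geq0,\quad\forall (x,x^*)\in G.
\]
The operator $A$ is \emph{monotone} if every pair in $\gra A$ is monotonically
related to $\gra A$, and \emph{maximally monotone} if, in addition, no other
pair is. A maximally monotone $A$ is \emph{of type (FPV)} if, for each open
convex set $U$ meeting $\dom A$, every pair in $U\times X^*$ that is
monotonically related to $\gra A\cap(U\times X^*)$ belongs to $\gra A$. A
\emph{linear relation} is an operator whose graph is a linear subspace.

We write $\inte C$ and $\overline C$ for the norm interior and closure of a set
$C$. For $f\colon X\to\RX$, put $\dom f=f^{-1}(\RR)$ and
$\epi f=\menge{(x,r)\in X\times\RR}{f(x)\leq r}$, and call $f$ \emph{proper} if
$\dom f\neq\varnothing$. By an \emph{affine function} we always mean a
continuous one, $\ell=\ell(0)+\scal{\cdot}{y^*}$, and we call $y^*\in X^*$ its
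\emph{slope}. The \emph{subdifferential} $\partial f(x)$ is the set of slopes of
the affine functions $\ell\leq f$ with $\ell(x)=f(x)$. A function $g$
\emph{majorizes} a set $E\subseteq X\times\RR$ if $r\leq g(x)$ for all
$(x,r)\in E$.

Rockafellar \cite{Rock70} showed that, in a reflexive space, the sum of two
maximally monotone operators $A$ and $B$ is maximally monotone if
$\dom A\cap\inte\dom B\neq\varnothing$. Recent preprints of Yang \cite{Yang} and
Bo\c{t} \cite{Bot} give counterexamples in nonreflexive spaces; in \cite{Bot},
$B$ is a normal cone operator and hence a subdifferential. When $A$ is a linear
relation, reflexivity is not needed. Bauschke, Wang and Yao proved this for $B$
a normal cone operator \cite{BWY4} or the subdifferential of a sublinear
function \cite{BWY9}, and Yao \cite[Theorem~3.1]{Yao} proved it for the
subdifferential of any proper lower semicontinuous convex function. Borwein and
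Yao then allowed an arbitrary maximally monotone $B$ \cite{BY1}, and later
extended the result to a class of operators $A$ of type (FPV) \cite{BY2}.

Our subject is the theorem of \cite{Yao}. The proofs in \cite{Yao,BY1,BY2} reduce
maximality to an inequality for the Fitzpatrick function of the sum, by a
criterion of Voisei \cite{Voi1}, and obtain that inequality through weak$^*$
limits. We argue directly in $X\times\RR$. A pair $(z,z^*)$ monotonically related
to $\gra(A+\partial f)$ determines a convex set $E$, and we show that $f-f(z)$
majorizes $E$. The slope $y^*$ of any affine function between the two then
satisfies $y^*\in\partial f(z)$ and $z^*-y^*\in Az$.

Section~\ref{s:aux} contains two textbook facts and a lemma on convex functions.
Section~\ref{s:main} contains the proof of the theorem, followed by a comparison
with earlier proofs and an account of the ideas taken from them.

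\section{Auxiliary Results}\label{s:aux}

In this section $f\colon X\to\RX$ is proper, lower semicontinuous and convex.
Apart from the separation theorems for convex sets \cite[Theorem~3.4]{Rudin},
the following is the only result that we use without proof.

\begin{fact}\label{f:cont}
\emph{(See \cite[Proposition~3.3]{ph}.)}
The function $f$ is continuous on $\inte\dom f$.
\end{fact}

\begin{fact}[Sandwich theorem]\label{f:sand}
Let $E\subseteq X\times\RR$ be convex and contain a point $(c,\gamma)$ with
$c\in\inte\dom f$. If $f$ majorizes $E$, then so does some affine function
$\ell\leq f$.
\end{fact}

\begin{proof}
The convex set $\inte\epi f$ misses $E$, and it contains $(c,f(c)+1)$ by
Fact~\ref{f:cont}. Hence there are $u^*\in X^*$ and $\lambda,\delta\in\RR$ with
\[
\scal{x}{u^*}+\lambda r\leq\delta<\scal{y}{u^*}+\lambda s,
\quad\forall(x,r)\in E\;\;\forall(y,s)\in\inte\epi f.
\]
Comparing $(c,\gamma)$ with $(c,f(c)+1)$ gives $\lambda>0$. Since $\epi f$ is the
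closure of its interior, we may take $\ell=(\delta-\scal{\cdot}{u^*})/\lambda$.
\end{proof}

The next lemma turns an inequality for the subgradients of $f$ into one for its
values. It does not assume that $E$ is closed or that $f(z)$ is finite.

\begin{lemma}\label{l:key}
Let $E\subseteq X\times\RR$ be convex and contain a point $(c,\gamma)$ with
$c\in\inte\dom f$. Suppose that $(z,0)\in\overline E$ and that
\begin{equation}\label{e:hyp}
r\leq\scal{x-z}{y^*},\quad\forall(x,r)\in E\;\;\forall y^*\in\partial f(x).
\end{equation}
Then $f(z)+r\leq f(x)$ for all $(x,r)\in E$. In particular, $f(z)$ is finite.
\end{lemma}

\begin{proof}
Translate $f$ and $E$ so that $z=0$, and suppose that $f(a)-\alpha<f(0)$ for some
$(a,\alpha)\in E$. Subtracting a constant from $f$ does not change $\partial f$,
so we may assume that
\[
f(a)<\alpha\quad\text{and}\quad 0<f(0).
\]
By convexity, moving $(a,\alpha)$ slightly towards $(c,\gamma)$ keeps it in $E$,
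preserves $f(a)<\alpha$, and puts $a$ in $\inte\dom f$. We may therefore assume
that $a\in\inte\dom f$.

Since $f$ is lower semicontinuous at $0$, there is $\eps\in\left]0,1\right[$ with
$\eps\alpha<f(\eps a)$. The inequalities
\begin{equation}\label{e:b}
\eps f(b/\eps)<\beta<f(b)
\end{equation}
thus hold at $(b,\beta)=\eps(a,\alpha)$. They hold at all nearby points too,
because $f$ is continuous at $a$ and lower semicontinuous at $\eps a$. The convex
set $\overline E$ contains $(0,0)$ and $(a,\alpha)$, hence $\eps(a,\alpha)$. So we
can fix $(b,\beta)\in E$ satisfying \eqref{e:b}.

For $t\in[0,1]$, put $(x_t,r_t)=(1-t)(b,\beta)+t(a,\alpha)\in E$. The quotient
\begin{equation}\label{e:quot}
\frac{f(x_t)-\beta}{t},\qquad 0<t\leq1,
\end{equation}
is lower semicontinuous in $t$, and it tends to $+\infty$ as $t\downarrow0$ since
$f(b)>\beta$. It therefore attains its minimum $m$ at some
$\tau\in\left]0,1\right]$, and $m\leq f(a)-\beta<\alpha-\beta$. Now $f$ majorizes
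the segment $\menge{(x_t,\beta+tm)}{0\leq t\leq1}$, with equality at $t=\tau$,
and $x_1=a\in\inte\dom f$. Fact~\ref{f:sand}, applied to this segment, gives an
affine function $\ell\leq f$ with
\[
\beta\leq\ell(b)\quad\text{and}\quad
\ell(x_\tau)=f(x_\tau)=\beta+\tau m<r_\tau.
\]
The slope of $\ell$ lies in $\partial f(x_\tau)$, so \eqref{e:hyp} yields
$r_\tau\leq\ell(x_\tau)-\ell(0)$. Hence $\ell(0)<0$, and
\[
\beta\leq\ell(b)=(1-\eps)\ell(0)+\eps\ell(b/\eps)<\eps f(b/\eps).
\]
This contradicts \eqref{e:b}. Finally, taking $(x,r)=(c,\gamma)$ shows that
$f(z)$ is finite.
\end{proof}

\section{Main Result}\label{s:main}

\begin{theorem}[Yao]\label{t:main}
Suppose that $A\colon X\To X^*$ is a maximally monotone linear relation, that
$f\colon X\to\RX$ is proper, lower semicontinuous and convex, and that
$\dom A\cap\inte\dom\partial f\neq\varnothing$. Then $A+\partial f$ is maximally
monotone.
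\end{theorem}

\begin{proof}
The sum is monotone, so it suffices to show that its graph contains every pair
$(z,z^*)$ monotonically related to it. Fix such a pair, and fix
$c\in\dom A\cap\inte\dom f$ with $\partial f(c)\neq\varnothing$. Set
$q(x,x^*)=\scal{x-z}{z^*-x^*}$ and
\begin{equation}\label{e:E}
E=\menge{(x,r)\in X\times\RR}{r\leq q(x,x^*)\text{ for some }x^*\in Ax}.
\end{equation}
On the subspace $\gra A$, the function $q$ is an affine function minus the
nonnegative quadratic form $\scal{x}{x^*}$. It is therefore concave there, and
$E$ is convex. Also, $E$ contains a point $(c,\gamma)$, and the assumption on
$(z,z^*)$ is exactly \eqref{e:hyp}.

\emph{Step 1: If an affine function $\ell$ with slope $y^*$ majorizes $E$ and
$\ell(z)\leq0$, then $z^*-y^*\in Az$ and $\ell(z)=0$.}

For $(x,x^*)\in\gra A$, the inequality $q(x,x^*)\leq\ell(x)$ reads
\[
\scal{x-z}{x^*-(z^*-y^*)}\geq-\ell(z).
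\]
The right side is nonnegative, so $(z,z^*-y^*)\in\gra A$ by maximality.
Substituting this pair for $(x,x^*)$ gives $\ell(z)=0$.

\emph{Step 2: $(z,0)\in\overline E$.}

Otherwise, strict separation gives $(u^*,\lambda)\in X^*\times\RR$ with
\[
\scal{x-z}{u^*}+\lambda r\leq-1,\quad\forall(x,r)\in E.
\]
Letting $r\to-\infty$ shows that $\lambda\geq0$. If $\lambda>0$, then $E$ is
majorized by an affine function whose value at $z$ is $-1/\lambda$, contrary to
Step~1. If $\lambda=0$, then $u^*$ is bounded above on the subspace $\dom A$ and
so vanishes on it, and $\scal{z}{u^*}\geq1$. Take $c^*\in Ac$. For every $n$, the
pair $(c,c^*+nu^*)$ is monotonically related to $\gra A$ and hence belongs to it.
But
\[
q(c,c^*+nu^*)=q(c,c^*)+n\scal{z}{u^*}\to+\infty,
\]
which contradicts \eqref{e:hyp} at $x=c$.

\emph{Step 3: $z^*\in Az+\partial f(z)$.}

By Step~2 and Lemma~\ref{l:key}, $f(z)$ is finite and $f-f(z)$ majorizes $E$. By
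Fact~\ref{f:sand}, so does an affine function $\ell\leq f-f(z)$, with slope
$y^*$, say. Since $\ell(z)\leq0$, Step~1 gives $z^*-y^*\in Az$ and $\ell(z)=0$.
The last equality shows that $y^*\in\partial f(z)$.
\end{proof}

\begin{remark}
Completeness entered only through Fact~\ref{f:cont}. In any normed space, a
convex function that is finite and continuous at one point is continuous and
subdifferentiable on the interior of its domain. Theorem~\ref{t:main} therefore
holds in every real normed space, with the same proof, if the constraint
qualification is replaced by the assumption that $f$ is finite and continuous at
some point of $\dom A$.
\end{remark}

Localizing the proof gives the second result of \cite{Yao}.

\begin{corollary}[Yao]\label{c:fpv}
Under the assumptions of Theorem~\ref{t:main}, $A+\partial f$ is of type (FPV).
\end{corollary}

\begin{proof}
Let $U$ be an open convex set meeting $\dom(A+\partial f)$, and let
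$(z,z^*)\in U\times X^*$ be monotonically related to
$\gra(A+\partial f)\cap(U\times X^*)$. Moving a point of
$U\cap\dom(A+\partial f)$ slightly towards a point of $\dom A\cap\inte\dom f$, we
find $c\in U\cap\dom A\cap\inte\dom f$. Fact~\ref{f:sand}, applied to
$\{(c,f(c))\}$, shows that $\partial f(c)\neq\varnothing$.

Define $E$ by \eqref{e:E} and put $E_U=E\cap(U\times\RR)$. Then \eqref{e:hyp}
holds for $E_U$. Steps~1 and~2 remain valid for $E$, since they used
\eqref{e:hyp} only at $x=c$. As $U$ is open,
\[
(z,0)\in\overline E\cap(U\times\RR)\subseteq\overline{E_U}.
\]
By Lemma~\ref{l:key} and Fact~\ref{f:sand}, $f(z)$ is finite and some affine
function $\ell\leq f-f(z)$ majorizes $E_U$, hence $\overline{E_U}$. Thus
$\ell(z)=0$, and the slope $y^*$ of $\ell$ lies in $\partial f(z)$. If
$(x,r)\in E$ and $t>0$ is small, then $(z+t(x-z),tr)\in\overline{E_U}$, so
$tr\leq t\ell(x)$. Hence $\ell$ majorizes $E$, and Step~1 gives $z^*-y^*\in Az$.
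\end{proof}

The case $f=0$ is Simons' theorem that maximally monotone linear relations are
of type (FPV) \cite[Theorem~46.1]{Si2}. That theorem was not used above.

\subsection{An example and comments}

The following example explains why Lemma~\ref{l:key} minimizes \eqref{e:quot}
instead of using the point where the segment enters $\epi f$.

\begin{example}
Let $X=\RR$, with $f(x)=-\sqrt{x-1}$ for $x\geq1$ and $f(x)=+\infty$ otherwise.
The segment from $(b,\beta)=(0,1)$ to $(a,\alpha)=(2,1)$ enters $\epi f$ at
$(1,1)$. Since $\partial f(1)=\varnothing$, a condition such as \eqref{e:hyp} says
nothing there. The quotient \eqref{e:quot} is least at $x_\tau=4-2\sqrt2$, where
$f$ has a tangent line passing through $(b,\beta)$.
\end{example}

\begin{remark}
The earlier proofs of Theorem~\ref{t:main} that we know rest on the following
results, none of which is invoked here.
\begin{itemize}
\item The proof in \cite{Yao} uses Fitzpatrick's theorem, Voisei's criterion
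\cite{Voi1}, the maximality of $\partial f$, the Br{\o}ndsted--Rockafellar
theorem, the local boundedness of monotone operators, two theorems of Simons
\cite[Theorems~46.1 and~48.6(a)]{Si2}, and the Banach--Alaoglu theorem. It treats
bounded and unbounded sequences of subgradients separately.
\item The proof in \cite{BY1} has the same outline and the same two cases. It
replaces the results specific to subdifferentials by a sum theorem of Voisei and
Z\u{a}linescu \cite{ZalVoi} and Rockafellar's theorem on the convexity of domains.
\item The proof in \cite{BY2} also uses \cite{Voi1,ZalVoi} and weak$^*$
compactness, with a longer case analysis.
\end{itemize}
The theorems of \cite{BY1,BY2} are more general than Theorem~\ref{t:main}, and we
do not reprove them.
\end{remark}

\begin{remark}
Several ideas in our proof come from earlier work.
\begin{itemize}
\item Combining the convexity of $\scal{x}{x^*}$ on $\gra A$ with convex duality
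and the maximality of $A$ is the method of \cite{BWY4,BWY9}, which builds on
\cite{Si2}.
\item Step~2 corresponds to the approximating sequence that \cite{Yao} obtains
from the (FPV) property. Its case $\lambda=0$ is essentially the argument of
\cite[Lemma~2.9]{BWY9}.
\item Restriction to a segment ending at an interior point occurs in
\cite{BWY9,Yao,BY1}, and in Voisei's short proof for normal cone operators
\cite{Voi2}. Extremizing a difference quotient from a point below the graph, as
in \eqref{e:quot}, is a one-dimensional form of a device of Simons \cite{Si91}.
\item For $E=X\times\{0\}$, Lemma~\ref{l:key} is the Minty-type optimality test
from which Jules and Lassonde \cite{JL} and Ivanov and Zlateva \cite{IZ} deduce
the maximality of $\partial f$. In that case no interior point is needed.
\end{itemize}
What we have not found elsewhere is Lemma~\ref{l:key} for a general convex set
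$E$, and its use to split $z^*$ directly. The choice \eqref{e:b} is what removes
the weak$^*$ limits: it lets a single subgradient give the contradiction, with no
estimate of its norm.
\end{remark}

\end{document}
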